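\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\simp}{\triangle}
\newcommand{\prodsimp}{\simp^{n-1}\times\simp^{d-1}}
\newcommand{\CG}{\mathit{CG}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{A Fixed Point Proof of the Elimination Property\\
for Subdivisions of a Product of Two Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horn proved the conjecture of Ardila and Develin that tropical oriented matroids
are in bijection with subdivisions of a product of two simplices. The difficult
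step is the elimination axiom, which she derived from a topological
representation theorem.

In this paper we obtain elimination for all subdivisions from the separation of
polytopes and one application of Brouwer's fixed point theorem. We also give
short proofs of the converse direction and of the representation theorem.
\end{abstract}

\section{Introduction}

An oriented matroid records on which sides of a family of hyperplanes a point can
lie. Its axioms allow more than real hyperplanes can produce, and Folkman and
Lawrence \cite{FL} showed that the additional objects come from
pseudohyperplanes.

There is a parallel theory in tropical geometry. A tropical hyperplane in
dimension $d-1$ has $d$ sectors in place of two sides. Given $n$ tropical
hyperplanes, the position of a point is described by listing, for each of them,
the closed sectors that contain it.

\begin{definition}
Let $n,d\ge1$. A tuple $A=(A_1,\dots,A_n)$ with $\emptyset\ne A_i\subseteq[d]$
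for all $i$ is an \emph{$(n,d)$-type}, or simply a \emph{type}.

Let $K_{n,d}$ be the complete bipartite graph on the nodes $N_1,\dots,N_n$ and
$D_1,\dots,D_d$, and write $(i,k)$ for the edge joining $N_i$ and $D_k$. We
identify a tuple $A$ of subsets of $[d]$, empty or not, with the \emph{edge set}
$\{(i,k)\mid k\in A_i\}$.
\end{definition}

The edges of $K_{n,d}$ also index the vertices of $\prodsimp$. Develin and
Sturmfels \cite{DS} showed that in this way arrangements of tropical hyperplanes
correspond to the \emph{regular} subdivisions of $\prodsimp$. Ardila and Develin
\cite{AD} defined tropical oriented matroids by four axioms on a set of types, and
conjectured that they correspond to \emph{all} subdivisions.

\medskip
Let us recall how this was settled. By \cite[Theorem 6.3]{AD} each tropical
oriented matroid gives a subdivision, and by \cite[Proposition 6.4]{AD} each
subdivision satisfies the axioms other than elimination. Oh and Yoo \cite{OY}
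established elimination for triangulations. The general case is due to Horn
\cite{H2}.

\begin{theorem}[{Horn \cite[Theorem 1.3]{H2}}]\label{thm:main}
For all $n,d\ge1$, passing to the types of the cells gives bijections from the
subdivisions of $\prodsimp$, and from the mixed subdivisions of $n\simp^{d-1}$,
onto the tropical oriented matroids with parameters $(n,d)$.
\end{theorem}

Her proof starts from a tropical version of the Folkman--Lawrence theorem.

\begin{theorem}[{Horn \cite[Theorem 1.2]{H2}}]\label{thm:toprep}
A tropical oriented matroid in general position is the set of types of an
arrangement of tropical pseudohyperplanes.
\end{theorem}

She then enlarges the given subdivision by repeated blow-ups, approximates the
combinatorial convex hull of two cells by an intersection of pseudohalfspaces,
and deduces elimination from the connectedness of that intersection. Jiang, Yao,
Yu and Zhang \cite{JYYZ} recently extended Theorem \ref{thm:main} to root
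polytopes. They obtain elimination by reducing it to Horn's theorem, and we know
of no other proof for arbitrary subdivisions.

\medskip
In this paper we prove elimination directly. For actual tropical hyperplanes one
eliminates between two suitably normalised points $x$ and $y$ by passing to their
coordinatewise maximum \cite[Theorem 3.6]{AD}. This is the solution $z$ of
\[\min(z-x,\,z-y)=0.\]
A non-regular subdivision supplies no coordinates for $x$, $y$ or $z$. It does
supply substitutes for the two differences, namely linear functionals that
separate the corresponding cells. These can be made to depend continuously on
$z$, and Brouwer's theorem then solves the equation. The argument needs no
induction, no general position and no pseudohyperplanes.

The remaining parts of Theorem \ref{thm:main} are proved here as well, except that
the passage to mixed subdivisions is the usual Cayley Trick \cite{HRS}. Theorem
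\ref{thm:toprep} is no longer needed for Theorem \ref{thm:main}, but we include a
shortened form of Horn's proof of it.

\medskip
Section \ref{sec:toms} lists the axioms. In Section \ref{sec:subd} we translate
them into polyhedral terms and show that a tropical oriented matroid gives a
subdivision. Section \ref{sec:elim} contains the fixed point argument and
completes the proof of Theorem \ref{thm:main}. Section \ref{sec:toprep} is
devoted to Theorem \ref{thm:toprep}.

\section{Tropical Oriented Matroids}\label{sec:toms}

All notions in this section go back to \cite{AD}.

An ordered partition of $[d]$ defines a \emph{refinement} of a type $A$: each
$A_i$ is replaced by its intersection with the first part that it meets.

The \emph{comparability graph} $\CG_{A,C}$ of two types has node set $[d]$. For
every $i$ and all distinct $l\in A_i$ and $k\in C_i$ it has an edge, which is
undirected if $k,l\in A_i\cap C_i$ and is directed from $l$ to $k$ otherwise. It
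is \emph{acyclic} if no closed walk that respects the directions uses a directed
edge.

\begin{definition}
A set $M$ of $(n,d)$-types is a \emph{tropical oriented matroid} with parameters
$(n,d)$ if the following hold.
\begin{itemize}
\item \emph{Boundary}: $(\{k\},\dots,\{k\})\in M$ for all $k\in[d]$.
\item \emph{Comparability}: $\CG_{A,C}$ is acyclic for all $A,C\in M$.
\item \emph{Elimination}: for all $A,B\in M$ and $j\in[n]$, some $C\in M$ has
$C_j=A_j\cup B_j$ and $C_i\in\{A_i,B_i,A_i\cup B_i\}$ for all $i$.
\item \emph{Surrounding}: $M$ is closed under refinement.
\end{itemize}
It is \emph{in general position} if all its types are forests in $K_{n,d}$.
\end{definition}

For $\emptyset\ne L\subseteq[d]$ the \emph{contraction} $M|_L$ consists of the
types of $M$ with all entries contained in $L$. It inherits the four axioms, with
$L$ in place of $[d]$.

The \emph{vertices} of $M$ are its types that form connected spanning subgraphs
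of $K_{n,d}$. Exchanging the two sides of $K_{n,d}$ turns them into
$(d,n)$-types, and the set of all refinements of these is the \emph{dual} of $M$.

\section{Subdivisions of \boldmath{$\prodsimp$}}\label{sec:subd}

We work in $\R^{n+d}$, with coordinates indexed by the nodes of $K_{n,d}$. Put
$v_{ik}=e_{D_k}-e_{N_i}$, and for an edge set $A$ let
\[P_A=\conv\{v_{ik}\mid (i,k)\in A\}.\]
The polytope $P=P_{[n]\times[d]}$ is a copy of $\prodsimp$, and the $v_{ik}$ are
its vertices. A \emph{subdivision} is a family $S$ of edge sets, its
\emph{cells}, such that the $P_C$ with $C\in S$ form a polytopal complex with
union $P$. We write $M(S)$ for the set of those cells that are types.

The Cayley Trick \cite[Theorem 3.1]{HRS} states that the Minkowski sums
$\sum_i\conv\{e_k\mid k\in A_i\}$ with $A\in M(S)$ form a mixed subdivision of
$n\simp^{d-1}$, whose non-empty cells are ordered like $(M(S),\subseteq)$, and
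that each mixed subdivision comes from exactly one $S$. As usual, mixed cells are
regarded as labelled by their summands.

\subsection{Separating potentials}

We call a vector $\alpha\in\R^{n+d}$, viewed as a function on the nodes, a
\emph{potential}. Note that
$\langle\alpha,v_{ik}\rangle=\alpha(D_k)-\alpha(N_i)$.

\begin{definition}
A potential $\alpha$ \emph{separates} the edge set $C$ from the edge set $A$ if
\begin{itemize}
\item[(S1)] $\alpha(D_k)\ge\alpha(N_i)$ for $k\in C_i$, with equality only if
$k\in A_i$;
\item[(S2)] $\alpha(D_k)\le\alpha(N_i)$ for $k\in A_i$, with equality only if
$k\in C_i$.
\end{itemize}
\end{definition}

Adding a constant to $\alpha$ does not affect these conditions.

\begin{lemma}\label{lem:sep}
Let $A$ and $C$ be non-empty edge sets. Some potential separates $C$ from $A$ if
and only if $P_A\cap P_C$ is a (possibly empty) face of both polytopes. If $A$
and $C$ are types, this happens if and only if $\CG_{A,C}$ is acyclic.
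\end{lemma}

\begin{proof}
A separating potential is non-negative on $P_C$ and non-positive on $P_A$, and its
kernel meets each of them in $P_{A\cap C}$. So this is their intersection, and it
is a face of both. For the converse we use the standard separation lemma
\cite[Section 1.2]{Ful}: if two polyhedral cones meet in a common face, then some
linear functional is non-negative on the first, is non-positive on the second,
and vanishes on each exactly along that face. Apply it to the cones over $P_C$
and $P_A$. The functional satisfies (S1) and (S2), since the vertex $v_{ik}$ of
$P$ lies in $P_A\cap P_C$ only if $(i,k)\in A\cap C$.

Now let $A,C$ be types. If $\alpha$ separates $C$ from $A$, then
$k\mapsto\alpha(D_k)$ is constant along the undirected edges of $\CG_{A,C}$ and
increases strictly along the directed ones, so the graph is acyclic. Conversely,
if it is acyclic, we find values $\alpha(D_k)$ with these two properties by
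contracting the undirected edges and taking a linear extension. If
$A_i\cap C_i\neq\emptyset$, let $\alpha(N_i)$ be the common value on this set.
Otherwise all values on $A_i$ are smaller than all values on $C_i$, and we choose
$\alpha(N_i)$ strictly in between. Then (S1) and (S2) hold.
\end{proof}

\begin{lemma}\label{lem:faces}
Let $A$ and $F$ be types. Then $P_F$ is a face of $P_A$ if and only if $F$ is a
refinement of $A$.
\end{lemma}

\begin{proof}
If $\varphi$ is maximised over $P_A$ exactly on $P_F$, then $F_i$ is the set of
$k\in A_i$ with largest $\varphi(D_k)$. So $F$ is the refinement by the level sets
of $k\mapsto\varphi(D_k)$, in decreasing order. Conversely, given an ordered
partition, put $\varphi(D_k)=-s$ on its $s$-th part and
$\varphi(N_i)=\max_{k\in A_i}\varphi(D_k)$. The face of $P_A$ that maximises
$\varphi$ is given by the corresponding refinement.
\end{proof}

\begin{corollary}[{Cf.\ \cite[Proposition 6.4]{AD}}]\label{cor:three}
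For every subdivision $S$, the set $M(S)$ satisfies the boundary, comparability
and surrounding axioms.
\end{corollary}

\begin{proof}
The face $P_{[n]\times\{k\}}$ of $P$ is a simplex and cannot be subdivided using
only its vertices, so it is a cell. The other two axioms follow from Lemmas
\ref{lem:sep} and \ref{lem:faces}.
\end{proof}

\subsection{Covering the product}

The next proposition is the substance of \cite[Theorem 6.3]{AD}. We prove it by
looking at a nearest point. The repeated elimination at the end is borrowed from
the proof of \cite[Theorem 4.6]{AD}.

\begin{proposition}\label{prop:cover}
If $M$ is a tropical oriented matroid, then the polytopes $P_A$ with $A\in M$
cover $P$.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=1$ being the boundary axiom. Suppose that
$p\in P$ is not covered. Let $q$ be a covered point nearest to $p$, say
$q\in P_C$ with $C\in M$, and put $h(i,k)=\langle p-q,\,v_{ik}-q\rangle$. By the
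choice of $q$,
\begin{equation}\label{eq:near}
h\le0\text{ on every }E\in M\text{ with }q\in P_E.
\end{equation}
Write $q$ as a convex combination, with positive coefficients, of the vertices
indexed by some $F\subseteq C$. Then $h=0$ on $F$.

The function $h$ is the sum of a function of $i$ and a function of $k$. So the set
$L\subseteq[d]$ on which $h(i,\cdot)$ is maximal does not depend on $i$. Call the
position $i$ \emph{positive} if this maximum is positive. Such a position exists
because $\langle p-q,p-q\rangle>0$. In it $C_i$ misses $L$ by \eqref{eq:near}, so
$L\ne[d]$. In a position that is not positive we have $F_i\subseteq L$.

We claim that some $B\in M|_L$ contains $F'=F\cap([n]\times L)$. This is clear if
$F'$ is empty. Otherwise the mean of the vertices of $P_{F'}$ lies in $P_C$ and,
by induction, in some $P_B$ with $B\in M|_L$. A potential separating $B$ from $C$
exists by Lemma \ref{lem:sep}. It vanishes at this mean and is non-positive at the
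vertices of $P_{F'}$, so it vanishes at all of them. Now (S2) gives
$F'\subseteq B$.

Call a position $i$ \emph{deficient} for a type $E$ if $F_i\not\subseteq E_i$.
Consider the types $E\in M$ that contain an edge with $h>0$, and that contain one
in each of their deficient positions. The type $B$ is among them, since its
entries lie in $L$ and its deficient positions are positive. Choose such an $E$
with as few deficient positions as possible.

If $j$ is deficient for $E$, let $E'$ be an elimination of $C$ and $E$ at $j$.
Each entry $E'_i$ contains $C_i\supseteq F_i$ or equals $E_i$. The entry
$E'_j=C_j\cup E_j$ is not deficient and contains an edge with $h>0$. So $E'$ would
have been a better choice. Hence $F\subseteq E$ and $q\in P_E$, which contradicts
\eqref{eq:near}.
\end{proof}

\begin{corollary}\label{cor:subd}
Every tropical oriented matroid $M$ equals $M(S)$ for exactly one subdivision
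$S$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:sep} and Proposition \ref{prop:cover}, the faces of the $P_A$
with $A\in M$ form a subdivision $S$. Lemma \ref{lem:faces} and the surrounding
axiom give $M(S)=M$. Finally, a subdivision is determined by its full-dimensional
cells, and these are types.
\end{proof}

\section{The elimination property}\label{sec:elim}

Throughout this section $S$ is an arbitrary subdivision.

\subsection{Continuous separation}

Let $b(C)$ be the mean of the vertices of $P_C$. In the barycentric subdivision of
$S$, each point $z\in P$ has a unique expression
\begin{equation}\label{eq:bary}
z=\sum_{s=0}^r t_s\,b(C^s),\qquad t_s>0,\quad \sum_{s=0}^r t_s=1,
\end{equation}
where $C^0\subsetneq\dots\subsetneq C^r$ are non-empty cells. We denote the
\emph{smallest} cell $C^0$ of this chain by $C(z)$.

\begin{lemma}\label{lem:cont}
For $A\in M(S)$ and $j\in[n]$ there is a continuous map $z\mapsto\alpha_z$ on $P$
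such that the potential $\alpha_z$ separates $C(z)$ from $A$ and
$\alpha_z(N_j)=0$.
\end{lemma}

\begin{proof}
For each non-empty cell $C$, Lemma \ref{lem:sep} gives a potential $\alpha^C$ that
separates $C$ from $A$. After adding a constant, $\alpha^C(N_j)=0$. With $z$ as in
\eqref{eq:bary} put $\alpha_z=\sum_s t_s\alpha^{C^s}$. This is the piecewise
linear interpolation on the barycentric subdivision, so it is continuous.

An edge of $C^0$ lies in every $C^s$, and an edge of $A$ lies in $A$ whatever $s$
is. So the weak inequalities in (S1) and (S2) for the pair $C^0,A$ hold for every
summand. If the edge is not in $A\cap C^0$, the inequality is strict for the
summand with $s=0$.
\end{proof}

\subsection{The fixed point argument}

We use Brouwer's theorem in the following well-known form.

\begin{lemma}[Hartman and Stampacchia \cite{HS}]\label{lem:fix}
If $z\mapsto\mu_z$ is a continuous map from $P$ to $\R^{n+d}$, then there is
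$z\in P$ at which the linear function $\langle\mu_z,\cdot\,\rangle$ attains its
minimum over $P$.
\end{lemma}

\begin{proof}
Let $\pi$ be the nearest point projection onto $P$. By Brouwer's theorem the map
$z\mapsto\pi(z-\mu_z)$ has a fixed point $z$. Since $z$ is the point of $P$
nearest to $z-\mu_z$, we have $\langle-\mu_z,p-z\rangle\le0$ for all $p\in P$.
\end{proof}

\begin{theorem}\label{thm:elim}
For every subdivision $S$, the set $M(S)$ satisfies the elimination axiom.
\end{theorem}

\begin{proof}
Fix $A,B\in M(S)$ and $j\in[n]$. Let $\alpha_z$ and $\beta_z$ be given by Lemma
\ref{lem:cont} for $A$ and for $B$, and take their minimum node by node:
\[\mu_z=\min(\alpha_z,\beta_z).\]
Choose $z$ by Lemma \ref{lem:fix}, drop it from the notation, and put $C=C(z)$. We
show that $C$ is the required type.

Let $m=\langle\mu,z\rangle$. By \eqref{eq:bary}, the minimiser $z$ is a convex
combination of vertices of $P$ in which every vertex of $P_C$ has a positive
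coefficient. Hence $\mu(D_k)-\mu(N_i)\ge m$ on all edges, with equality on $C$.
On an edge $(i,k)$ of $C$, both $\alpha$ and $\beta$ are at least as large at
$D_k$ as at $N_i$. So the same is true of $\mu$, and $m\ge0$. For $k\in A_j$ we
have $\mu(D_k)\le\alpha(D_k)\le\alpha(N_j)=0=\mu(N_j)$, and so $m\le0$. Thus
\begin{equation}\label{eq:key}
\mu(D_k)\ge\mu(N_i)\text{ on all edges }(i,k),\text{ with equality on }C.
\end{equation}

Now fix $i\in[n]$. Suppose that $\mu(N_i)=\alpha(N_i)$. Then every $k\in A_i$
satisfies
\[\alpha(D_k)\ge\mu(D_k)\ge\mu(N_i)=\alpha(N_i),\]
and (S2) gives $A_i\subseteq C_i$. In the same way $\mu(N_i)=\beta(N_i)$ implies
$B_i\subseteq C_i$.

Conversely, let $k\in C_i$. If $\mu(D_k)=\alpha(D_k)$, then by (S1) and
\eqref{eq:key}
\[\alpha(N_i)\le\alpha(D_k)=\mu(D_k)=\mu(N_i)\le\alpha(N_i).\]
Equality holds throughout, so $k\in A_i$ and $\mu(N_i)=\alpha(N_i)$. Otherwise
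$\mu(D_k)=\beta(D_k)$, and likewise $k\in B_i$ and $\mu(N_i)=\beta(N_i)$.
Altogether,
\[C_i=\begin{cases}
A_i&\text{if }\alpha(N_i)<\beta(N_i),\\
B_i&\text{if }\alpha(N_i)>\beta(N_i),\\
A_i\cup B_i&\text{if }\alpha(N_i)=\beta(N_i).
\end{cases}\]
In particular the cell $C$ is a type, and the third case applies to $i=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:three} and Theorem \ref{thm:elim}, the map $S\mapsto M(S)$
takes subdivisions to tropical oriented matroids. It is bijective by Corollary
\ref{cor:subd}. The Cayley Trick carries this over to mixed subdivisions.
\end{proof}

As in \cite{H2}, the duality conjecture of Ardila and Develin follows.

\begin{corollary}[{\cite[Conjecture 5.5]{AD}}]
If $M$ is a tropical oriented matroid with parameters $(n,d)$, then its dual is
one with parameters $(d,n)$.
\end{corollary}

\begin{proof}
Write $M=M(S)$. The vertices of $M$ are the full-dimensional cells of $S$. So by
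Lemma \ref{lem:faces} the dual is $M(S')$, where $S'$ is $S$ with the two factors
of the product exchanged.
\end{proof}

The proof of Theorem \ref{thm:elim} also applies to a subdivision of a root
polytope $P_G$, for any type $G$: replace $P$ by $P_G$ and read ``edge'' as ``edge
of $G$''. This gives the elimination statement of \cite[Section 4]{JYYZ} without
extending the subdivision to the whole product.

\section{The Topological Representation Theorem}\label{sec:toprep}

This section is not used in the proof of Theorem \ref{thm:main}. Its main idea,
splitting a set of sectors into two, is Horn's \cite[Section 5.3]{H2}. We glue
balls directly, which replaces her analysis of links and her appeal to
constructibility. We also do not need \cite{H1}.

\subsection{Arrangements of tropical pseudohyperplanes}

We model tropical projective space by the simplex $T=n\simp^{d-1}\subset\R^d$. Its
interior is the affine part, and $T_L$ is its face on $L\subseteq[d]$. The
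standard tropical hyperplane has the closed sectors
$\{p\in T\mid p_k=\max_l p_l\}$ for $k\in[d]$. A \emph{tropical pseudohyperplane}
is its image, with the labelled sectors, under a PL-homeomorphism of $T$ that
fixes the boundary in the sense that each face of $T$ is mapped to itself.

Let $H_1,\dots,H_n$ be tropical pseudohyperplanes. A \emph{halfspace system} is a
choice of sets $\emptyset\ne I_i\subsetneq[d]$ for $i\in[n]$. Given one, let
$H_i^+$ be the union of the closed sectors of $H_i$ labelled by $I_i$, and let
$H_i^-$ be the union of the others. Put $H_i^0=H_i^+\cap H_i^-$ and
$H_Q^0=\bigcap_{i\in Q}H_i^0$.

\begin{definition}[{Cf.\ \cite[Definitions 5.2, 5.3 and 5.5]{H2}}]\label{def:arr}
The $H_i$ form an \emph{arrangement} if the following hold for every halfspace
system and every $R\subseteq[n]$ with $H_R^0\ne\emptyset$.
\begin{enumerate}
\item For $Q\subseteq R$, the affine part of $H_Q^0$ is PL-homeomorphic to a
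linear space.
\item If moreover $e\in R$ and $H_Q^0\not\subseteq H_e^0$, such a homeomorphism
takes $H_Q^0\cap H_e^0$ to a hyperplane and the sets $H_Q^0\cap H_e^\pm$ to its
closed sides.
\item Every intersection of sets $H_i^+$ and $H_i^-$ with $i\in R$ is a ball.
\end{enumerate}
\end{definition}

We use three standard facts of PL topology; see \cite[Chapters 1--3]{RS}.
\begin{itemize}
\item[(a)] A PL-homeomorphism between the boundaries of two PL-balls extends to
the balls.
\item[(b)] If two PL $m$-balls meet in a PL $(m-1)$-ball that lies in the boundary
of both, then some PL-homeomorphism takes their union to $[-1,1]^m$ and the two
balls to the halves $x_1\ge0$ and $x_1\le0$.
\item[(c)] In a polytopal subdivision of a convex polytope, the dual cell of a
cell of codimension $m$ is a PL $m$-ball. Here the dual cell is the subcomplex of
the barycentric subdivision formed by the chains of cells containing the given
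cell.
\end{itemize}

\subsection{Gluing balls}

Let $M$ be a tropical oriented matroid in general position. By Corollary
\ref{cor:subd} and the Cayley Trick, its types are the non-empty cells of a mixed
subdivision of $T$. For $A\in M$ the polytope $P_A$ is a simplex, because $A$ is a
forest. So every type contained in $A$ belongs to $M$, and the mixed cell $A$ has
dimension $\#A-n$. For $p\in T$ let $\tau(p)\in M$ be the smallest cell in the
chain that carries $p$ in the barycentric subdivision, as in \eqref{eq:bary}.

A \emph{block system} $\J$ assigns to each position $i\in[n]$ a non-empty family
of pairwise disjoint non-empty subsets of $[d]$, its \emph{blocks}. Let $\#\J$ be
the total number of blocks, and put
\[X(\J)=\{p\in T\mid \tau(p)_i\text{ meets every block of position }i,
\text{ for all }i\}.\]
An edge $(i,k)$ is \emph{free} if $k$ lies in no block of position $i$.

\begin{lemma}\label{lem:ball}
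If $X(\J)$ is non-empty, then it is a PL-ball of dimension $m=n+d-1-\#\J$. A point
$p\in X(\J)$ lies in its boundary if and only if $p\in\partial T$ or $\tau(p)$
contains a free edge.
\end{lemma}

\begin{proof}
The set $X=X(\J)$ is the subcomplex formed by the chains of types that meet all
blocks. A maximal such chain $C^0\subset\dots\subset C^m$ starts with a type that
has one element in each block and no free edge. It adds one edge at a time and
ends with a full-dimensional cell. So $X$ is pure of dimension $m$.

If $m=0$, no point of $X$ satisfies the stated boundary condition. For $m\ge1$,
delete one member of a maximal chain. There are exactly two ways to fill the gap,
except in two cases, where there is only one: we deleted $C^m$ and $C^{m-1}$ lies
in $\partial T$, or we deleted $C^0$ and the edge in $C^1\setminus C^0$ is free.
Every chain of $X$ that lies in $\partial T$, or whose smallest member contains a
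free edge, extends to one of these exceptional $(m-1)$-simplices. So the boundary
is as stated whenever $X$ is a PL-ball.

We show that it is one by induction on the sum of $\#J-1$ over all blocks $J$. If
all blocks are singletons, then $X$ is a dual cell and (c) applies. Otherwise
split a block $J$, say of position $j$, into non-empty parts $J'$ and $J''$. Let
$X'$, $X''$ and $X^0$ be the sets obtained by replacing $J$ with $J'$, with $J''$,
and with both blocks. Then $X=X'\cup X''$ and $X^0=X'\cap X''$.

If $X'$ or $X''$ is empty, we are done by induction. If not, take the types of a
point of $X'$ and of a point of $X''$, and eliminate at $j$. The resulting type
meets $J'$, $J''$ and all other blocks, so $X^0\ne\emptyset$. By induction $X'$
and $X''$ are $m$-balls and $X^0$ is an $(m-1)$-ball. The edges $(j,k)$ with
$k\in J''$ are free for $X'$, so $X^0\subseteq\partial X'$, and likewise
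$X^0\subseteq\partial X''$. Now (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toprep}]
Let the $k$-th closed sector of $H_i$ be $\{p\in T\mid k\in\tau(p)_i\}$. The type
of a point $p$ is then $\tau(p)$. Every $A\in M$ occurs in the interior of $T$,
since $A$ is the smallest member of a chain that ends with a full-dimensional
cell.

We first show that $H_i$ is a tropical pseudohyperplane. For
$\emptyset\ne K\subseteq L\subseteq[d]$ let
\[X_{K,L}=\{p\in T_L\mid K\subseteq\tau(p)_i\}.\]
Repeated elimination at $i$ among the types $(\{k\},\dots,\{k\})$ with $k\in K$
shows that this set is non-empty. Apply Lemma \ref{lem:ball} to $M|_L$, with the
blocks $\{k\}$, $k\in K$, in position $i$ and the single block $L$ in every other
position. We find that $X_{K,L}$ is a PL-ball of dimension $\#L-\#K$, whose
interior consists of the points $p$ in the relative interior of $T_L$ with
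$\tau(p)_i=K$. So these interiors partition $T$, and the boundary of $X_{K,L}$ is
the union of the other $X_{K',L'}$ with $K\subseteq K'\subseteq L'\subseteq L$.

The same statements hold for the polytopes
$Y_{K,L}=\{p\in T_L\mid p_k=\max_l p_l\text{ for }k\in K\}$. Applying (a) in order
of increasing dimension, we obtain a PL-homeomorphism of $T$ that takes each
$Y_{K,L}$ to $X_{K,L}$. It maps every face to itself and the standard sectors to
those of $H_i$.

It remains to check Definition \ref{def:arr}. Fix a halfspace system and a set $R$
with $H_R^0\ne\emptyset$. Any intersection of sets $H_i^+$, $H_i^-$ and $H_i^0$
with $i\in R$ contains $H_R^0$ and has the form $X(\J)$. Indeed, position $i$
receives the block $I_i$, the block $[d]\setminus I_i$, or both, and it receives
the block $[d]$ if no condition is imposed there. By Lemma \ref{lem:ball} the
intersection is a ball, which is the third condition.

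For $H_Q^0$ there are no free edges. So its affine part is the interior of a
PL-ball of dimension $d-1-\#Q$, which gives the first condition. For
$e\in R\setminus Q$, the lemma shows that the two balls $H_Q^0\cap H_e^\pm$ meet
in the ball $H_Q^0\cap H_e^0$, which has one dimension less and lies in the
boundary of both. The second condition follows from (b).
\end{proof}

\end{document}
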